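# A short proof of the correspondence between extremal metrics and free boundary minimal surfaces in geodesic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev, extending work of Lima and Menezes, related the extremal metrics of two Steklov-type functionals to free boundary minimal immersions and harmonic maps into geodesic balls of $\mathbb S^n_+$ and $\mathbb H^n$. We give a short self-contained proof that treats all cases at once. It needs no boundary Euler–Lagrange equation, no limits of eigenfunctions and no non-smooth variations. We also show that the converse, as originally stated, needs a spectral gap condition, and that this condition is necessary as well as sufficient.

## 1. Introduction

Let $\Sigma$ be a compact connected smooth surface with nonempty boundary. To treat both geometries together, put

- $\varepsilon=1$ and $(c,s)=(\cos r,\sin r)$, with $0<r<\pi/2$, in the spherical case;
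- $\varepsilon=-1$ and $(c,s)=(\cosh r,\sinh r)$, with $r>0$, in the hyperbolic case.

On $\mathbb R^{n+1}$ let $x\cdot y=\varepsilon x_0y_0+x_1y_1+\dots+x_ny_n$. Then $M^n=\{x\cdot x=\varepsilon,\ x_0\ge0\}$ is $\mathbb S^n_+$ or $\mathbb H^n$. Its geodesic ball of radius $r$ about $(1,0,\dots,0)$ is
$$\mathbb B^n(r)=\{x\in M^n:\varepsilon x_0\ge\varepsilon c\}.$$
A harmonic map $v:\Sigma\to\mathbb B^n(r)$ has *free boundary* if $v(\partial\Sigma)\subset\partial\mathbb B^n(r)$ and its outward normal derivative $\partial_\eta v$ is orthogonal to $\partial\mathbb B^n(r)$. An isometric immersion is minimal exactly when it is harmonic.

A metric $g$ is *admissible* if the first Dirichlet eigenvalue of $\Delta=-\operatorname{div}\nabla$ exceeds $2\varepsilon$. This is an open condition, and it always holds when $\varepsilon=-1$. For such a metric, the problem
$$\Delta u=2\varepsilon u\ \text{ in }\Sigma,\qquad \partial_\eta u=\sigma u\ \text{ on }\partial\Sigma$$
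has eigenvalues $\sigma_0<\sigma_1\le\sigma_2\le\dots\to\infty$. Let $V_i$ be the eigenspace of $\sigma_i$. Write $L$ for the boundary length and $A$ for the area, and for $k\ge1$ set
$$F(g)=F_{r,k}(g)=(\varepsilon c^2\sigma_0+s^2\sigma_k)L+2A.$$
In the notation of [M], this is $\Theta_{r,k}$ if $\varepsilon=1$ and $\Omega_{r,k}$ if $\varepsilon=-1$. We consider $F$ on either of two sets:

- **(I)** all admissible metrics;
- **(II)** the admissible metrics in one conformal class.

The metric $g$ is *extremal* if every smooth family $g_t$ in the chosen set with $g_0=g$ satisfies $F(g_t)\le F(g)+o(t)$ or $F(g_t)\ge F(g)+o(t)$. We shall see that the right and left derivatives $F'_+$ and $F'_-$ at $t=0$ always exist. The condition then reads $F'_+F'_-\le0$.

An *eigenmap* is a map $v=(v_0,w)$ with $0\ne v_0\in V_0$ and $0\ne w=(v_1,\dots,v_n)\in V_k^n$, for some $n$. Since $v_0$ does not change sign, we always take $v_0\ge0$. Put
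$$G_v=\varepsilon\,dv_0\otimes dv_0+\sum_{i=1}^n dv_i\otimes dv_i .$$

**Theorem.** *Let $g$ be admissible and $k\ge1$.*

**(a)** *Suppose that $g$ is extremal for $F_{r,k}$. Then some eigenmap with linearly independent components is a free boundary minimal isometric immersion into $\mathbb B^n(r)$ in case (I), and a free boundary harmonic map into $\mathbb B^n(r)$ in case (II).*

**(b)** *Conversely, let $v$ be an eigenmap with $v\cdot v=\varepsilon$, and in case (I) also with $G_v=g$. Then there is a unique $r$ such that $v_0=c$ on $\partial\Sigma$. For this $r$, the metric $g$ is extremal for $F_{r,k}$, provided that*
$$\sigma_{k-1}<\sigma_k\quad\text{or}\quad\sigma_k<\sigma_{k+1}.\tag{Gap}$$

**(c)** *If (Gap) fails, then $g$ is not extremal for $F_{r,k}$, for any $r$ and in either case.*

### Previous results

The link between extremal eigenvalues and minimal surfaces is due to Nadirashvili [N] and El Soufi–Ilias [EI], and for the Steklov problem to Fraser–Schoen [FS]. Lima and Menezes [LM, Theorem B] proved (a) for maximizers of $\Theta_{r,1}$.

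Parts (a) and (b) form the main theorem of Medvedev [M, Theorem 1.2]. The radius in the converse is chosen there in the same way, in the course of the proof, but (Gap) is omitted. **Without (Gap) the converse is false**, as we show in Section 4. Ma and Medvedev [MM], who extend the theorem to higher dimensions, assume (Gap), as do [EI] and [KM] in their settings.

By (c), part (b) proves the converse of [M] in every case in which it is true. The condition (Gap) always holds for $k=1$. It also holds for any eigenspace if $k$ is taken to be its first or last index.

The proofs in [LM, M, MM] follow the scheme of [FS]:

1. Show that the eigenvalues are Lipschitz in $t$, hence differentiable almost everywhere.
2. Compute the derivative of $F$ as an interior integral plus a boundary integral.
3. Take limits of eigenfunctions along suitable sequences $t_i\to0^\pm$.
4. Extend the outcome from smooth variations to arbitrary pairs in $L^2(S^2T^*\Sigma)\times L^2(\partial\Sigma)$, and apply the Hahn–Banach theorem there.
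5. Recover the geometry from the resulting interior and boundary equations.

For related functionals, [EI] uses analytic perturbation theory, and Petrides–Tewodrose [PT] develop a general theory based on the Clarke subdifferential.

### What is new

We keep the classical plan of combining a first variation with convexity, but make three simplifications.

- **No boundary term is computed.** In (a) we use only deformations that fix the metric along $\partial\Sigma$. The radius and the free boundary condition then follow from $v\cdot v=\varepsilon$ and a normalization. In (b), the boundary integrals cancel before we differentiate. One interior formula, Lemma 3, therefore serves both directions.
- **One explicit smooth deformation replaces step 4.** We take the stress tensor $T_*$ of least norm and move along $g+t\rho T_*$, where $\rho$ vanishes on the boundary.
- **A $2\times2$ determinant replaces steps 1 and 3.** The perturbation formula in Lemma 2 is classical (compare [K, EI, PT]). We prove it directly from min–max.

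Using a least-norm element as a direction of ascent is a standard device of convex optimization. I have not found part (c) in the literature.

The proof uses none of the results just cited. It relies only on the spectral theorem, the compactness of the Sobolev embedding and trace, elliptic regularity, and the maximum principle.

## 2. Standard spectral facts

On $H^1=H^1(\Sigma)$ consider the quadratic forms
$$a(u)=\int_\Sigma\big(|du|^2-2\varepsilon u^2\big)\,dA,\qquad b(u)=\int_{\partial\Sigma}u^2\,dL .$$
We use the same letters for the associated bilinear forms. On a tuple of functions, a quadratic form means the sum over the components.

For large $C$, the form $a+Cb$ is equivalent to the squared $H^1$ norm. Otherwise there are $H^1$-unit vectors $f_i$ with $a(f_i)+ib(f_i)<1/i$. Any weak subsequential limit $f$ lies in $H^1_0$ and has $a(f)\le0$, so $f=0$ by admissibility. But then $f_i\to0$ in $L^2$ and $a(f_i)\to1$, a contradiction.

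Write $\|u\|^2=a(u)+Cb(u)$. The form $b$ is compact and has kernel $H^1_0$. The spectral theorem gives a decomposition, orthogonal for both $a$ and $b$,
$$H^1=H^1_0\oplus\bigoplus_{i\ge0}\mathbb Ru_i,\qquad a(u_i,\cdot)=\sigma_i\,b(u_i,\cdot).\tag{1}$$
Eigenfunctions are smooth and do not vanish identically on $\partial\Sigma$. If $u$ minimizes $a/b$, then so does $|u|$. Hence the strong maximum principle shows that $\sigma_0$ is simple and that $u_0$ has one sign.

From (1) we obtain the min–max principle in the following form:

- if $a-\tau b$ is positive definite on a subspace of codimension $k$, then $\sigma_k>\tau$;
- if $a-\tau b$ is negative definite on a subspace of dimension $k+1$, then $\sigma_k<\tau$.

## 3. Proof of (a) and (b)

### The constraint implies the boundary conditions

**Lemma 1.** *Let $v=(v_0,w)$ be an eigenmap with $v\cdot v=\varepsilon$. Then there is a unique $r$ such that $v_0=c$ and $|w|=s$ on $\partial\Sigma$. The map $v$ is a free boundary harmonic map into $\mathbb B^n(r)$, and $\operatorname{tr}_gG_v=2$.*

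*Proof.* Since $|w|^2=\varepsilon(1-v_0^2)$, on $\partial\Sigma$ we have
$$0=v\cdot\partial_\eta v=\varepsilon\sigma_0v_0^2+\sigma_k|w|^2=\varepsilon\big(\sigma_k-(\sigma_k-\sigma_0)v_0^2\big).$$
So $v_0$ and $|w|$ are constant on $\partial\Sigma$. These constants are positive and satisfy $v_0^2+\varepsilon|w|^2=1$, which determines $r$.

As $\Delta(\varepsilon v_0)=2v_0\ge0$, the function $\varepsilon v_0$ attains its minimum on $\partial\Sigma$. Thus $v(\Sigma)\subset\mathbb B^n(r)$. The map is harmonic because $\Delta v=2\varepsilon v$ is normal to $M^n$.

At a boundary point, the tangent vectors of $\partial\mathbb B^n(r)$ are the vectors $(0,\xi)$ with $\xi\perp w$. They are orthogonal to $\partial_\eta v=(\sigma_0v_0,\sigma_kw)$. Finally,
$$0=\tfrac12\Delta(v\cdot v)=v\cdot\Delta v-\operatorname{tr}_gG_v=2-\operatorname{tr}_gG_v.\qquad\square$$

### One-sided derivatives of eigenvalues

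Let $g_t$ be a smooth family with $g_0=g$. A subscript $t$ refers to $g_t$, and a dot over a symbol denotes the derivative at $t=0$. Eigenspaces and eigenmaps always refer to $g$.

For the next lemma we allow $k=0$. Let $m=\dim V_k$, and let $k$ be the $j$-th of the $m$ indices $i$ with $\sigma_i=\sigma_k$. Put
$$p=\dot a-\sigma_k\dot b .$$
Choose a $b$-orthonormal basis $e_1,\dots,e_m$ of $V_k$ that diagonalizes $p|_{V_k}$, with eigenvalues $\nu_1\le\dots\le\nu_m$.

**Lemma 2.** *At $t=0$, the function $\sigma_k(g_t)$ has right derivative $\nu_j$ and left derivative $\nu_{m+1-j}$.*

*Proof.* Let $q=a-\sigma_kb$. Group (1) as $H_-\oplus V_k\oplus H_+$, where $H_-$ is spanned by the $u_i$ with $\sigma_i<\sigma_k$. Then $\dim H_-=k-j+1$, the form $q$ is negative definite on $H_-$, and $q(x,\cdot)=0$ for $x\in V_k$. On $H_+$ we have $q(y)\ge\frac{\sigma'-\sigma_k}{\sigma'+C}\|y\|^2$, where $\sigma'$ is the least eigenvalue above $\sigma_k$.

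Fix $\lambda\in\mathbb R$. The coefficients of $a_t$ and $b_t$ are smooth in $t$, so as bounded forms on $H^1$,
$$q_t:=a_t-(\sigma_k+\lambda t)b_t=q+t(p-\lambda b)+O(t^2).$$

Suppose that $\lambda<\nu_j$. Then $p-\lambda b$ is positive definite on $X=\operatorname{span}(e_j,\dots,e_m)$. Hence there are $\delta,D>0$ such that, for all small $t>0$ and all $x\in X$, $y\in H_+$,
$$q_t(x+y)\ge\delta t\|x\|^2-2Dt\|x\|\|y\|+\delta\|y\|^2 .$$
The determinant $\delta^2t-D^2t^2$ is positive for small $t>0$. So $q_t$ is positive definite on $X\oplus H_+$, which has codimension $k$. By min–max, $\sigma_k(g_t)>\sigma_k+\lambda t$.

If $\lambda>\nu_j$, the same estimate holds for $-q_t$ on $\operatorname{span}(e_1,\dots,e_j)\oplus H_-$, which has dimension $k+1$. So $\sigma_k(g_t)<\sigma_k+\lambda t$ for small $t>0$.

The right derivative is therefore $\nu_j$. Replacing $t$ by $-t$ replaces $p$ by $-p$ and gives the left derivative. $\square$

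### Freezing the eigenmap

For an eigenmap $v=(v_0,w)$, replace the eigenvalues in $F(g_t)$ by the Rayleigh quotients of the fixed functions $v_0$ and $w$:
$$F_v(t)=\Big(\varepsilon c^2\frac{a_t(v_0)}{b_t(v_0)}+s^2\frac{a_t(w)}{b_t(w)}\Big)L_t+2A_t .$$
This is a smooth function of $t$. At $t=0$, the second quotient has value $\sigma_k$ and derivative $p(w)/b(w)$. By Lemma 2 applied to the simple eigenvalue $\sigma_0$, the first quotient agrees with $\sigma_0(g_t)$ to first order. Hence there is a number $\kappa$, independent of $v$, such that
$$\dot F_v=\kappa+s^2L\,\frac{p(w)}{b(w)},\qquad F'_+=\kappa+s^2L\,\nu_j,\qquad F'_-=\kappa+s^2L\,\nu_{m+1-j}.\tag{2}$$

Call $v$ *normalized for $g_t$* if
$$b_t(v_0)=c^2L_t\quad\text{and}\quad b_t(w)=s^2L_t.$$
"Normalized" alone refers to $g$. Note that normalization determines $v_0$.

Let $G_v^\circ=G_v-\frac12(\operatorname{tr}_gG_v)g$ be the trace-free part of $G_v$. Define the *stress tensor*
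$$T_v=\begin{cases}(1-\varepsilon\,v\cdot v)\,g-G_v^\circ&\text{in case (I),}\\[2pt](1-\varepsilon\,v\cdot v)\,g&\text{in case (II).}\end{cases}$$
Separating the trace from the trace-free part, and using Lemma 1, we get
$$T_v=0\iff v\cdot v=\varepsilon\ \text{ and, in case (I), }G_v=g.\tag{3}$$

**Lemma 3.** *If $v$ is normalized for every $g_t$, then $\dot F_v=\int_\Sigma\langle T_v,\dot g\rangle\,dA$.*

*Proof.* The boundary integrals in $F_v(t)$ cancel, leaving
$$F_v(t)=\varepsilon a_t(v_0)+a_t(w)+2A_t=\int_\Sigma\big(\operatorname{tr}_{g_t}G_v+2-2\varepsilon\,v\cdot v\big)\,dA_t .$$
The derivative of $\operatorname{tr}_{g_t}G_v$ is $-\langle G_v,\dot g\rangle$, and that of $dA_t$ is $\frac12\langle g,\dot g\rangle\,dA$. This gives case (I). In case (II), $\dot g$ is a function times $g$, so $\langle G_v^\circ,\dot g\rangle=0$. $\square$

### Proof of (a)

Fix a smooth function $\rho$ that is positive in the interior of $\Sigma$ and zero on $\partial\Sigma$. Give smooth symmetric tensors the inner product
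$$(S,T)=\int_\Sigma\rho\,\langle S,T\rangle\,dA.$$
Let $K$ be the set of stress tensors of all normalized eigenmaps.

The set $K$ is convex. Indeed, if $v=(v_0,w)$ and $v'=(v_0,w')$ are normalized and $0\le\theta\le1$, then $(v_0,\sqrt{1-\theta}\,w,\sqrt\theta\,w')$ is normalized and has stress tensor $(1-\theta)T_v+\theta T_{v'}$.

Rotating $w$ in $\mathbb R^n$, or adding or deleting zero components, changes neither $T_v$ nor the normalization. So each element of $K$ comes from an eigenmap with $v_1,\dots,v_n$ linearly independent. Then $v_0,\dots,v_n$ are independent too, because $v_0\notin V_k$. In particular $n\le m$, so $K$ is a continuous image of the sphere $\{w\in V_k^m:b(w)=s^2L\}$ and is compact.

Let $T_*\in K$ have least norm. By convexity, $(T,T_*)\ge(T_*,T_*)$ for all $T\in K$. Consider
$$g_t=g+t\rho\,T_* .$$
For small $|t|$ these are admissible metrics, and in case (II) they are conformal to $g$. They equal $g$ along $\partial\Sigma$, so every normalized eigenmap $v$ stays normalized. Lemma 3 gives
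$$\dot F_v=(T_v,T_*)\ge(T_*,T_*).$$
Take $w$ to be a multiple of $e_j$, and then of $e_{m+1-j}$. By (2), both $F'_+$ and $F'_-$ are at least $(T_*,T_*)$. Since $g$ is extremal, $T_*=0$.

Thus $T_v=0$ for some normalized eigenmap $v$ with independent components. By (3) and Lemma 1, $v$ is a free boundary harmonic map into a ball, and in case (I) it is isometric and hence minimal. The ball has radius $r$, because $v_0$ is constant on $\partial\Sigma$ and $b(v_0)=c^2L$. $\square$

### Proof of (b)

Take $r$ from Lemma 1. Since $v_0=c$ and $|w|=s$ pointwise on $\partial\Sigma$, the map $v$ is normalized for every metric. By (3) and Lemma 3, $\dot F_v=0$ along every family $g_t$ in the chosen set.

The condition (Gap) says that $j=1$ or $j=m$. Since $\nu_1\le p(w)/b(w)\le\nu_m$, formula (2) shows that $\dot F_v$ lies between $F'_+$ and $F'_-$. Hence $F'_+F'_-\le0$. $\square$

**Remark.** No other radius can work in (b): by (a) and the proof of Lemma 1, extremality forces $c^2=\sigma_k/(\sigma_k-\sigma_0)$. Also, allowing $v_0=0$ in (b) would only add the excluded spherical radius $r=\pi/2$. The same proof of (b) applies there, with the term containing $c^2$ deleted.

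## 4. The gap condition cannot be dropped

This section is not needed for (a) or (b).

**Proof of (c).** Suppose that (Gap) fails, so that $1<j<m$. Fix any $r$ and normalize $v_0$. As $\Delta v_0=2\varepsilon v_0$, this function is not constant. Choose an interior point $z$ with $v_0(z)\ne1$, and let $W=\{u\in V_k:u(z)=0\}$.

Consider the normalized eigenmaps $v=(v_0,u)$ with $u\in W$. For each of them, $1-\varepsilon\,v\cdot v$ takes the same nonzero value $1-v_0(z)^2$ at $z$. These maps form a compact family, so all the functions $1-\varepsilon\,v\cdot v$ keep that sign on one interior neighbourhood of $z$.

Let $f$ be a nonzero bump function of that sign, supported in this neighbourhood. Along the conformal family $g_t=(1+tf)g$, Lemma 3 gives
$$\dot F_v=2\int_\Sigma f\,(1-\varepsilon\,v\cdot v)\,dA>0$$
for all these $v$.

Since $\dim W\ge m-1$, we may take $u\in W\cap\operatorname{span}(e_1,e_2)$. Then $p(u)/b(u)\le\nu_2$. Both $j$ and $m+1-j$ are at least $2$, so (2) gives $F'_\pm\ge\dot F_v>0$. Hence $g$ is not extremal. $\square$

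**A counterexample to the converse without (Gap).** In both $\mathbb S^3_+$ and $\mathbb H^3$ there are balls $\mathbb B^3(r)$ containing a free boundary minimal annulus that is not totally geodesic. These are the critical spherical catenoids of [LX]; see also [LM, §6] and [M, §1]. Let $v=(v_0,w)$ be such an immersion and let $g=G_v$.

Minimality and the free boundary condition give
$$\Delta v=2\varepsilon v,\qquad \partial_\eta v=\big(-\varepsilon s,\ (c/s)\,w\big).$$
Since $v_0>0$, Green's formula with a first Dirichlet eigenfunction shows that $g$ is admissible. Also $v_0\in V_0$, because it is an eigenfunction that is not $b$-orthogonal to $u_0$.

The functions $v_1,v_2,v_3$ are independent, because the annulus is not totally geodesic. So $c/s$ is an eigenvalue of multiplicity at least three, and we can choose $k$ with
$$\sigma_{k-1}=\sigma_k=\sigma_{k+1}=c/s.$$
All hypotheses of both converse statements of [M, Theorem 1.2] hold for this $k$. By (c), however, $g$ is not extremal for $F_{r,k}$, for this or any other radius, even within its conformal class.
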